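\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sHom}{\mathcal{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}

\begin{document}
\title[Simple poles and the six-sphere]
{Simple poles and complex structures on the six-sphere}
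\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Viaclovsky's theorem that the local Kuranishi
dimension of complex structures on $S^6$ is unbounded. The structures are
defined directly on the smooth manifold underlying the Alp\"oge--Claude
threefold, by adding a small term with simple poles to its periods.
The proof also improves the numerical bounds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Alp\"oge and Claude \cite{AC} found a complex threefold $X_0$ diffeomorphic
to $S^6$, together with a fibration $f_0:X_0\to\PP^1$ by complex two-tori.
We use the geometric description of it given by Engel \cite{Engel}.
The fibers over $0$ and $1$ are bielliptic surfaces with multiplicities
$3$ and $4$. The only other critical fiber lies over $\infty$, and is a
del Pezzo surface $dP_6$ glued to itself along a hexagon.

Starting from $X_0$, Viaclovsky \cite[Theorem~1.1]{Combs} produced a
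sequence of complex structures on $S^6$ whose Hodge numbers and deformation
spaces grow without bound. Our purpose is to give a simpler proof of his
theorem, in the following slightly stronger form. Here $\Def(X_m)$ is the
base of the Kuranishi family of $X_m$.

\begin{theorem}\label{t:main}
Let $f_0:X_0\to\PP^1$ be an Alp\"oge--Claude fibration. For each integer
$m\geq1$ there is a holomorphic fibration $f_m:X_m\to\PP^1$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_m$ has the same underlying smooth manifold as $X_0$, and $f_m=f_0$
as a smooth map. The two fibrations have the same integral monodromy,
critical values and multiplicities. If $m\geq7$, the identity map is an
isomorphism between their reduced critical fibers.
\item Every meromorphic function on $X_m$ comes from $\PP^1$, so $f_m$ is
the algebraic reduction and $a(X_m)=1$. Also $\kappa(X_m)=-\infty$.
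\item $h^{0,1}(X_m)=2m+1$, $h^{0,2}(X_m)=2m$, and $h^{0,3}(X_m)=0$.
\item $h^1(X_m,\Theta_{X_m})\geq\dim\Def(X_m)\geq8m+1$.
\end{enumerate}
\end{theorem}

The statement in \cite{Combs} has $m\geq12$, and $8m-8$ in place of $8m+1$.
Its proof, the only earlier one known to us, attaches $m$ twistor conics to
the period section of $f_0$ and smooths the resulting comb by deformation
theory. It then rebuilds the three local fillings, glues them in, and
recovers the diffeomorphism type by an isotopy. The Hodge numbers are
obtained through a cohomological flatness theorem, which rests on
resolution of singularities.

Two observations replace these steps. First, the smoothed comb can be
written down: the new Hodge bundle is the image of
\begin{align*}
 \iota+s\phi,
\end{align*}
where $\iota$ is the inclusion of the old Hodge bundle in the cohomology
bundle, $\phi$ has $m$ simple poles, and $s$ is small. Second, no new
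manifold has to be built. Once cohomology classes of the fibers are
represented by one-forms on $X_0$, the new Hodge bundle specifies the
$(1,0)$-forms of a complex structure on the same manifold. The canonical
bundle is visible from these forms, and a single direct image then
determines the numbers $h^{0,q}$.

\subsection{Outline}
In Section~\ref{s:periods}, we recall the description of $X_0$ and compute
the cohomology of its period bundles. In Section~\ref{s:poles}, we
construct the new Hodge bundles, and in Section~\ref{s:structures} we turn
them into complex structures. The analytic invariants are computed in
Section~\ref{s:invariants}. In Section~\ref{s:deformations}, we count
deformations and finish the proof of Theorem~\ref{t:main}.
Section~\ref{s:questions} lists two questions. No result of \cite{Combs}
is assumed.

\subsection{Related work}
Several ideas below are taken from \cite{Combs}. The main one is to change
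the degree of the Hodge bundle by means of twistor conics. We also follow
that paper in the choice of frame at $\infty$, the use of the invariant
circle in Lemma~\ref{filtration}, the proof of Proposition~\ref{reduction},
the use of deck characters in Proposition~\ref{directimage}, and the
countability argument in Proposition~\ref{kuranishi}.

Non-K\"ahler complex structures on the product of a curve and a real
four-torus go back to Blanchard, Calabi and Sommese. Catanese
\cite[Section~7]{Catanese} showed that their deformation spaces have
unbounded dimension; see also LeBrun \cite{LeBrun}. Adding poles with small
residues is the elementary model for the grafting constructions of
Donaldson \cite{Donaldson} and Gournay \cite{Gournay}. Near the fiber at
$\infty$ we perturb a developing map, as in the Ehresmann--Thurston
principle \cite[Chapter~5]{Thurston}.

\subsection{AI Statement}
This paper was written by an AI system.

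%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Period bundles}\label{s:periods}
Let $B=\PP^1$, with affine coordinate $t$, and put $\Sigma=\{0,1,\infty\}$
and $B'=B\setminus\Sigma$. We write $f:X\to B$ for the smooth map
underlying $f_0$, and $J_0$ for the original complex structure.
Let $W=f^{-1}(\infty)$.

\subsection{The original fibration}
The threefold $X_0$ is built from a rational elliptic surface $S\to B$ with
fibers $\mathrm{IV}^*$, $\mathrm{III}$, $\mathrm{I}_1$ over $0,1,\infty$.
We need only the diffeomorphism $X\cong S^6$ \cite[Theorem~4.1]{Engel} and
the following three facts.

\smallskip
\noindent\emph{(a) The regular fibers}
\cite[Proposition~2.6, (3.1), (3.2)]{Engel}.
Over $B'$, the map $f_0$ is a smooth family of complex two-tori
$X_b=M_b^\times/\ZZ$. Here $M_b^\times$ is a principal $\CC^*$-bundle of
degree zero over the elliptic curve $S_b$, and the generator of $\ZZ$ covers
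a translation of $S_b$. In particular, holomorphic one-forms on $S_b$ induce
holomorphic one-forms on $X_b$. The circle in $\CC^*$ and the
$\ZZ$-covering define nonzero monodromy-invariant classes
$\delta\in H_1(X_b,\ZZ)$ and $\psi\in H^1(X_b,\ZZ)$. The annihilator
$\delta^\perp\subset H^1(X_b,\CC)$ contains $\psi$, and
\begin{align}\label{middle}
 \delta^\perp/\CC\psi=H^1(S_b,\CC)
\end{align}
as local systems.

\smallskip
\noindent\emph{(b) The multiple fibers}
\cite[Proposition~3.1, Construction~3.5, Corollary~3.9]{Engel}.
Put $t=w^3$ near $0$, and $t-1=w^4$ near $1$. Over a small disk about
either point, $X_0$ is the quotient of a smooth family of two-tori over the
$w$-disk by a free holomorphic action of $\ZZ/3$ or $\ZZ/4$ covering the
rotations. The pullback of $S$ to the $w$-disk has good reduction.

\smallskip
\noindent\emph{(c) The hexagonal fiber}
\cite[Propositions~2.7, 2.8 and their proofs]{Engel}.
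Cut all unit squares of $\RR^2$ along parallel diagonals. The cone over
this triangulation defines a smooth toric threefold, with torus coordinates
$(z_1,z_2,q)$ and affine charts $\CC^3$ in which $q=x_1x_2x_3$. Each
component of $\{q=0\}$ is a $dP_6$. Let $\cX_r$ be the open set
$\{|q|<r\}$. For a suitably scaled coordinate $q$ centered at $\infty\in B$,
with disks $\Delta_r=\{|q|<r\}$, we have $f_0^{-1}(\Delta_4)=\cX_4/\ZZ^2$.
The action is free and properly discontinuous, and is simply transitive on
the components of $\{q=0\}$. Its generators are
\begin{align*}
 \gamma_1(z_1,z_2)=(qu_1z_1,\,u_2z_2),\qquad
 \gamma_2(z_1,z_2)=(u_3z_1,\,qu_4z_2),
\end{align*}
where the $u_j(q)$ are holomorphic units. The curve $S_q$ is
$\CC^*/(qu_1)^{\ZZ}$ with coordinate $z_1$, the class $\delta$ is the
$z_2$-circle, and $\gamma_2$ generates the group $\ZZ$ in~(a).

\subsection{The cohomology and Hodge bundles}
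We regard $B$ as an orbifold, with the $w$-disks of (b) as charts at $0$
and $1$. Thus a \emph{bundle} $\cV$ on $B$ is, near these two points, an
equivariant holomorphic vector bundle on the $w$-disk, and its fibers
$\cV_0,\cV_1$ are taken at $w=0$. The invariant sections of $\cV$ form a
locally free sheaf $|\cV|$ on $\PP^1$. By averaging, $\cV\mapsto|\cV|$ is
exact. We put $H^i(\cV)=H^i(\PP^1,|\cV|)$ and
$\cV(k)=\cV\otimes\cO_{\PP^1}(k)$. If $N$ is a line bundle on $B$, then
$N^{12}$ is an ordinary line bundle, and $\deg N=\frac1{12}\deg N^{12}$.

Over $B\setminus\{\infty\}$, let $\cH$ be the flat bundle formed by the
first complex cohomology groups of the tori, and let $\cF\subset\cH$ be the
Hodge bundle of holomorphic one-forms. Then
$\cH_b=\cF_b\oplus\overline{\cF_b}$. Near $\infty$, let $\omega_j$ be the
class of $dz_j/z_j$, and let $\beta_1,\beta_2$ be the classes given by the
characters of the deck group $\ZZ^2$ dual to $\gamma_1,\gamma_2$. On the two
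circles of $(\CC^*)^2$ the $\beta_j$ vanish, while the $\omega_j$ have
period matrix $2\pi iI$. Hence $\omega_1,\omega_2,\beta_1,\beta_2$ is a
frame of $\cH$ on the punctured disk. We use this frame to extend $\cH$
over $\infty$, and extend $\cF$ as the span of $\omega_1,\omega_2$.

\begin{lemma}\label{filtration}
There are exact sequences of bundles on $B$
\begin{align*}
 0\to L\to\cF\xrightarrow{\ \delta\ }\cO\to0,\qquad
 0\to\cO\xrightarrow{\ \psi\ }\cH/\cF\to L^{-1}\to0,
\end{align*}
where $L$ is a line bundle of degree $1/12$.
\end{lemma}

\begin{proof}
Put $L=\cF\cap\delta^\perp$, and work first away from $\infty$. Since
$\delta$ and $\psi$ are real and nonzero, $\delta$ does not vanish on
$\cF_b$ and $\psi\notin\cF_b$. This gives the first sequence, and shows
that $\cH/\cF=\delta^\perp/L$ and that $L$ embeds in \eqref{middle}. Its
image is $H^{1,0}(S_b)$ by (a); at $0$ and $1$ the same holds, by
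continuity, for the good reduction. The cup product on $S_b$ identifies
$H^1(S_b,\CC)/L_b$ with $L_b^{-1}$, which gives the second sequence.

Near $\infty$, the line $L$ is spanned by $\omega_1$, and we have
$\omega_2(\delta)=2\pi i$, $\psi=\beta_2$, and
$\omega_1\smile\beta_1=\pm2\pi i$ on $S_q$. So both sequences remain exact
at $\infty$. Finally, the modular discriminant is a section of $L^{12}$
which has no zero where the elliptic curve is smooth. Near $\infty$ it is a
constant times $Q\prod_{n\geq1}(1-Q^n)^{24}\,\omega_1^{12}$, with $Q=qu_1$.
Hence $\deg L^{12}=1$.
\end{proof}

\begin{lemma}\label{cohomology}
We have $|\cF|\simeq\cO\oplus\cO(-1)$. The bundles $\cH$, $\sHom(\cF,\cF)$
and $\sHom(\cF,\cH)$ have $H^1=0$, and $h^0=2,2,3$, respectively. At each
of the points $0$ and $1$, the invariant vectors in the fiber of
$\sHom(\cF,\cH/\cF)$ form a line.
\end{lemma}

\begin{proof}
Write $|L^k|=\cO(d)$. Its local generators at $0$ and $1$ vanish on the
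$w$-disks to orders $0\leq i\leq2$ and $0\leq j\leq3$. Taking twelfth powers
gives $k=12d+4i+3j$. For $k=1,-1,-2$ the only solutions are, respectively,
\begin{align*}
 (d,i,j)=(-1,1,3),\quad(-1,2,1),\quad(-1,1,2).
\end{align*}
Thus $L$, $L^{-1}$ and $L^{-2}$ have no cohomology, and their fibers at $0$
and $1$ contain no nonzero invariant vector. By Lemma~\ref{filtration}, the
bundles $\cH$, $\sHom(\cF,\cF)$, $\sHom(\cF,\cH)$ and $\sHom(\cF,\cH/\cF)$
are iterated extensions of these three line bundles and $\cO$, in which
$\cO$ occurs $2,2,3$ and $1$ times. This proves the claims about them.
The sheaf $|\cF|$ is an extension of $\cO$ by $\cO(-1)$, so it splits.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple poles}\label{s:poles}
In this section, we find the new Hodge bundles. They are required to be
close to $\cF$ only near $\infty$.

\begin{definition}\label{admissible}
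A rank-two subbundle $\cG\subset\cH$ is \emph{$\varepsilon$-admissible} if
\begin{enumerate}
\item $\cG_b\cap\overline{\cG_b}=0$ for every $b\in B\setminus\Delta_1$;
\item over $\overline\Delta_3$, it is spanned by the two sections
$\omega_j+\sum_kc_{jk}(q)\beta_k$, where the $c_{jk}$ are holomorphic and
$|c_{jk}|<\varepsilon$.
\end{enumerate}
\end{definition}

These are open conditions on the planes $\cG_b$, imposed over compact sets,
and $\cF$ satisfies them.

\begin{proposition}\label{poles}
For all $\varepsilon>0$ and $m\geq1$, there is an $\varepsilon$-admissible
subbundle $\cG\simeq\cF(-m)$. If $m\geq7$, we can arrange that
$\cG_p=\cF_p$ for all $p\in\Sigma$.
\end{proposition}

\begin{proof}
For each $b\in B'\setminus\overline\Delta_3$, choose a basis $e_1,e_2$ of
$\cF_b$ and define $R_b:\cF_b\to\cH_b$ by
\begin{align*}
 R_be_1=\bar e_2,\qquad R_be_2=-\bar e_1.
\end{align*}
Let $\iota:\cF\to\cH$ be the inclusion. The vectors
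$v_j=(\lambda\iota+\mu R_b)e_j$ satisfy
\begin{align*}
 v_1\wedge\bar v_2=(|\lambda|^2+|\mu|^2)\,e_1\wedge\bar e_2.
\end{align*}
This identity and its conjugate show that, for all
$(\lambda,\mu)\neq(0,0)$, the map $\lambda\iota+\mu R_b$ is
\begin{align}\label{good}
 \text{injective, with image transverse to its conjugate.}
\end{align}

Since $H^1(\sHom(\cF,\cH))=0$, there is a meromorphic map
$\phi_b:\cF\to\cH$ whose only pole is at $b$, with principal part
$R_b/(t-b)$. Take distinct points $b_1,\dots,b_m$ and nonzero constants
$a_1,\dots,a_m$. Put $\phi=\sum a_i\phi_{b_i}$ and $D=\sum b_i$, and
consider the holomorphic map
\begin{align}\label{formula}
 A_s=\iota+s\phi:\cF(-D)\longrightarrow\cH.
\end{align}
Near $b_i$, the map $R(t)=(t-b_i)\phi(t)$ is holomorphic, with value
$a_iR_{b_i}$ at $b_i$. Property \eqref{good} is open and $[\lambda:\mu]$
ranges over a compact set. So there is a disk
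$U_i\subset B'\setminus\overline\Delta_3$ about $b_i$ such that
$\lambda\iota+\mu R(t)$ satisfies \eqref{good} for all $t\in U_i$ and all
$(\lambda,\mu)\neq(0,0)$. If we trivialize $\cO(-D)$ on $U_i$ by $t-b_i$,
then
\begin{align*}
 A_s=(t-b_i)\,\iota+sR(t).
\end{align*}
Hence $A_s$ satisfies \eqref{good} on $U_i$ for every $s\neq0$. On the
compact complement of the $U_i$, the maps $A_s$ converge uniformly to
$\iota$ as $s\to0$. Therefore, for small $s\neq0$, the map $A_s$ is an
isomorphism onto an $\varepsilon$-admissible subbundle $\cG$.

For the last claim, let $v(b)$ be the triple of values of $\phi_b$ at
$0,1,\infty$, taken modulo $\cF$. By Lemma~\ref{cohomology}, these triples
lie in a fixed vector space of dimension $1+1+4=6$. It suffices to arrange
that $\sum a_iv(b_i)=0$. Choose a subspace $V$, of least possible dimension
$d\leq6$, which contains $v(b)$ for infinitely many $b$. A proper subspace
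of $V$ contains $v(b)$ for only finitely many $b$. We can therefore choose
$b_1,\dots,b_m$ one at a time so that the $v(b_i)$ lie in $V$ and any $d$
of them are independent. Since $m>d$, each $v(b_i)$ is a linear combination
of the others. A general linear relation among them thus has all its
coefficients $a_i$ nonzero.
\end{proof}

\begin{remark}
The images of the maps $\lambda\iota+\mu R_{b_i}$ form a twistor conic.
These conics appear in the limit $s\to0$, so \eqref{formula} is an explicit
smoothing of a comb of the kind introduced in \cite{Combs}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex structures from subbundles}\label{s:structures}
From now on, $w$ denotes a local holomorphic coordinate at any point of the
orbifold $B$. Near the multiple fibers we work equivariantly on the
unramified covers in (b), and ``fiber'' refers to the covering family. With
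this convention, $dw$ has no zeros on $X\setminus W$.

\subsection{Representing classes by forms}
A \emph{relative form} is a smooth complex one-form on an open subset of
$X\setminus W$, taken modulo multiples of $dw$ (but not of $d\bar w$). We
call a relative form $\theta$ \emph{closed} if $dw\wedge d\theta=0$, that
is, if $d\theta$ lies in the ideal generated by $dw$. Closed relative forms
restrict to closed forms on the fibers, and they stay closed when
multiplied by holomorphic functions of $w$.

We first choose a smooth map $y=(y_1,y_2):\cX_4\to\RR^2$ such that
\begin{align}\label{y}
 y\circ\gamma_1=y+(1,0),\qquad y\circ\gamma_2=y+(0,1).
\end{align}
One solution is given by a partition of unity on $\cX_4/\ZZ^2$. There is a
second solution where $q\neq0$. Indeed, $\gamma_1$ and $\gamma_2$ translate
$(\log|z_1|,\log|z_2|)$ by two vectors, which form a basis of $\RR^2$
because the fiber is compact, and we can take coordinates in this basis.
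Let $y$ interpolate between the two solutions by a cutoff function of $q$,
so that it equals the first near $q=0$ and the second for $|q|\geq1$. Then
$dy_j$ is a smooth form on all of $f^{-1}(\Delta_4)$ representing
$\beta_j$, and it is translation invariant on the fibers with $|q|\geq1$.

\begin{lemma}\label{lift}
Over $B\setminus\{\infty\}$, there is an $\cO$-linear map
$\eta\mapsto\hat\eta$ from local sections of $\cH$ to closed relative forms
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hat\eta$ represents $\eta$ on every fiber, and is translation
invariant on the fibers over $B\setminus\Delta_1$;
\item $\hat\omega_j=dz_j/z_j$ and $\hat\beta_j=dy_j$ over
$\Delta_2\setminus\{\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $dz_j/z_j$ are $\ZZ^2$-invariant modulo $dq$. So the formulas in
(ii) define a map over $\Delta_3\setminus\{\infty\}$ which satisfies (i).
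Cover $B\setminus\Delta_3$ by small disks disjoint from $\Delta_2$. Over
each disk, a choice of origin and of a lattice basis gives smooth fiber
coordinates $(r_1,\dots,r_4)\in\RR^4/\ZZ^4$. The map
$\sum a_j(w)[dr_j]\mapsto\sum a_j(w)\,dr_j$ satisfies (i). At $0$ and $1$
we make it equivariant by averaging over the cyclic group, which acts by
affine maps between the fibers.

Denote these local maps by $\eta\mapsto\hat\eta_\alpha$, and set
$\hat\eta=\sum\rho_\alpha\hat\eta_\alpha$ for a subordinate partition of
unity on $B$. Only closedness remains to be checked. A cohomology class on
a torus has just one invariant representative, so on an overlap
$\hat\eta_\alpha-\hat\eta_{\alpha_0}$ vanishes on the fibers. It is
therefore a multiple of $d\bar w$, modulo $dw$. The same is true of
$d\rho_\alpha$. Since $\sum d\rho_\alpha=0$, we obtain
\[
 dw\wedge d\hat\eta
 =\sum_\alpha dw\wedge d\rho_\alpha\wedge
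 (\hat\eta_\alpha-\hat\eta_{\alpha_0})=0.\qedhere
\]
\end{proof}

\subsection{The complex structures}
We fix $y$ and the map $\eta\mapsto\hat\eta$ for the rest of the paper.

\begin{proposition}\label{structure}
There is an $\varepsilon>0$ such that every $\varepsilon$-admissible $\cG$
determines a complex structure on $X$ whose $(1,0)$-forms on $X\setminus W$
are spanned by
\begin{align}\label{coframe}
 dw,\ \hat\eta_1,\ \hat\eta_2,
\end{align}
where $\eta_1,\eta_2$ is a local frame of $\cG$. The resulting complex
manifold $X_\cG$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $f:X_\cG\to\PP^1$ is holomorphic, with the same critical
values and multiplicities as $f_0$. Over $B\setminus\{\infty\}$ it is a
family of complex tori with Hodge bundle $\cG$. The fiber $W$ is a reduced
normal crossing divisor with normalization $dP_6$.
\item If $p\in\Sigma$ and $\cG_p=\cF_p$, the identity map is an isomorphism
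between the reduced fibers of $X_0$ and $X_\cG$ over $p$.
\item A holomorphic family of $\varepsilon$-admissible subbundles,
parametrized by a complex manifold $T$, gives a holomorphic family of the
manifolds $X_\cG$ over $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $B\setminus\overline\Delta_1$, the forms $\hat\eta_1,\hat\eta_2$ and
their conjugates restrict to a coframe on each fiber, by
Definition~\ref{admissible}(1) and Lemma~\ref{lift}(i). So \eqref{coframe}
defines an almost complex structure there. It is integrable by the
Newlander--Nirenberg theorem \cite{NN}, because $d\hat\eta_j$ lies in the
ideal generated by $dw$.

Near $W$, let $c=(c_{jk})$ be the matrix in Definition~\ref{admissible}(2).
The group $(\CC^*)^2$ acts on $\cX_3$ by scaling $z_1$ and $z_2$. This
action preserves $q$ and commutes with $\gamma_1,\gamma_2$. Define a smooth
map
\begin{align}\label{Psi}
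 \Psi:\cX_3\to\cX_3,\qquad \Psi(x)=\exp\bigl(c(q)\,y(x)\bigr)\cdot x,
\end{align}
where $\exp:\CC^2\to(\CC^*)^2$ is taken componentwise. By \eqref{y},
\begin{align}\label{equivariance}
 \Psi\circ\gamma_k=\gamma_k'\circ\Psi,\qquad
 \gamma_k'=\bigl(e^{c_{1k}(q)},e^{c_{2k}(q)}\bigr)\cdot\gamma_k,
\end{align}
and $\gamma_k'$ is a biholomorphism for $J_0$. Since $f$ is proper, there
is a compact set $K\subset\cX_3$ whose $\ZZ^2$-translates cover $\cX_2$.
By the Cauchy estimates for $c$, the map $\Psi$ is $C^1$-close to the
identity on $K$ when $\varepsilon$ is small. Choose $\varepsilon$,
independently of $\cG$, so that $d\Psi$ is invertible on $K$. Then
\eqref{equivariance} shows that $\Psi$ is a local diffeomorphism on all of
$\cX_2$, and that the complex structure $\Psi^*J_0$ descends to
$f^{-1}(\Delta_2)$. Moreover,
\begin{align}\label{pullback}
 \Psi^*q=q,\qquad
 \Psi^*\frac{dz_j}{z_j}\equiv\frac{dz_j}{z_j}+\sum_kc_{jk}(q)\,dy_k
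 \pmod{dq}.
\end{align}
By Lemma~\ref{lift}(ii), the $(1,0)$-forms of $\Psi^*J_0$ away from $W$ are
therefore spanned by \eqref{coframe}. This defines $X_\cG$.

(i) Away from $W$, the function $w$ is a holomorphic submersion. On each
fiber, $\hat\eta_1$ and $\hat\eta_2$ are closed and frame the
$(1,0)$-forms. The dual holomorphic vector fields commute, so the fiber is
a complex torus, and its Hodge plane is $\cG_b$. Near $W$, the map $\Psi$
is a local biholomorphism from the new structure to the old one, and it
preserves $q$. So $f$ still has the local form $x_1x_2x_3$. Also, $\Psi$
maps each component of $\{q=0\}$ to itself. This restriction is a covering,
hence an isomorphism, because $dP_6$ is compact and simply connected.

(ii) For $p=0,1$, the invariant forms representing $\cF_p$ are the original
holomorphic one-forms of the central torus. For $p=\infty$ we have
$c(0)=0$, so $\Psi$ is the identity on $\{q=0\}$.

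(iii) Run the same construction on $X\times T$. Add to \eqref{coframe} the
differentials $d\tau_l$ of holomorphic coordinates on $T$; then
$d\hat\eta_j$ lies in the ideal generated by $dw$ and the $d\tau_l$. Near
$W\times T$, pull back the product complex structure by
$(x,\tau)\mapsto(\Psi_\tau(x),\tau)$. The projection to $T$ is a proper
holomorphic submersion.
\end{proof}

From now on, \emph{admissible} means $\varepsilon$-admissible for this
$\varepsilon$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic invariants}\label{s:invariants}
Let $\cG$ be admissible. The fibers of $f$ are connected, so
$f_*\cO_{X_\cG}=\cO_{\PP^1}$.

\subsection{Algebraic dimension and Kodaira dimension}

\begin{proposition}\label{reduction}
Every meromorphic function on $X_\cG$ comes from $\PP^1$.
\end{proposition}

\begin{proof}
An irreducible divisor dominating the base would cut out a curve on a
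general fiber. This curve would be homologous to zero in the fiber, since
$H^2(X,\ZZ)=0$, which is impossible in a K\"ahler surface. So the poles of
a meromorphic function lie in finitely many fibers. The function then
belongs to $H^0(X_\cG,f^*\cO(Z))=H^0(\PP^1,\cO(Z))$ for some divisor $Z$.
\end{proof}

\begin{proposition}\label{canonical}
If $\cG\simeq\cF(-m)$ with $m\geq1$, then
$K_{X_\cG}^{12}\simeq f^*\cO(-24m-6)$. In particular, all plurigenera of
$X_\cG$ vanish.
\end{proposition}

\begin{proof}
Away from $W$, the $(3,0)$-form $dw\wedge\hat\eta_1\wedge\hat\eta_2$ is
nowhere zero. It is closed, hence holomorphic. Near $W$, take the frame in
Definition~\ref{admissible}(2). By \eqref{pullback}, the form is then the
pullback under $\Psi$ of
\begin{align*}
 dq\wedge\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}
 =\pm\,dx_1\wedge dx_2\wedge dx_3,
\end{align*}
so it extends across $W$ without zeros. Thus $K_{X_\cG}$ is the pullback of
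$K_B\otimes\det\cG$, where the orbifold canonical bundle $K_B$ is locally
generated by $dw$. The formula follows from
$\deg K_B=-2+\frac23+\frac34=-\frac7{12}$ and
$\deg\det\cG=\frac1{12}-2m$. The twelfth power of a nonzero pluricanonical
form would now give a nonzero section of a negative line bundle on $\PP^1$.
\end{proof}

\subsection{Hodge numbers}

\begin{proposition}\label{directimage}
We have $R^1f_*\cO_{X_\cG}\simeq|\cH/\cG|$.
\end{proposition}

\begin{proof}
For a complex torus $F$, the inclusion $\CC\subset\cO_F$ induces
$H^1(F,\cO_F)=H^1(F,\CC)/H^{1,0}(F)$. Applying this in families, and taking
invariants at $0$ and $1$, gives the isomorphism away from $\infty$.

Near $\infty$, the classes $\beta_1,\beta_2$ frame $\cH/\cG$. They are
defined on all of $f^{-1}(\Delta_2)$, so they also give elements of the
stalk $\cR=(R^1f_*\cO_{X_\cG})_\infty$. We must show that these elements
form a basis. They are independent, as one sees on the punctured disk.
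The sequence $0\to\cO\xrightarrow{q}\cO\to\cO_W\to0$ embeds $\cR/q\cR$ in
$H^1(W,\cO_W)$. By Nakayama's lemma, it is enough to show that
$\beta_1,\beta_2$ span $H^1(W,\cO_W)$.

Each $\cX_r$ is simply connected, since it contains the star-shaped chart
$\{|x_1x_2x_3|<r\}$ as the complement of an analytic subset. Hence
$\beta_1,\beta_2$ span $H^1(f^{-1}(\Delta_r),\CC)$, and letting $r\to0$
shows that they span $H^1(W,\CC)$.

It remains to see that $H^1(W,\CC)\to H^1(W,\cO_W)$ is onto. Let
$\nu:dP_6\to W$ be the normalization. Since $H^1(dP_6,\cO)=0$, every class
in $H^1(W,\cO_W)$ is the coboundary of a global section $\xi$ of
$\nu_*\cO/\cO_W$. Near a point $x\in W$, the section $\xi$ is represented
by one holomorphic function on each branch. As $W$ has normal crossings,
$\xi$ is determined by the differences of these functions along the double
curves. The differences are globally defined holomorphic functions on the
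six sides of the hexagon in $dP_6$, so they are constant. Replacing each
function by its value at $x$ therefore does not change $\xi$. Thus $\xi$ is
a section of the subsheaf $\nu_*\CC/\CC$, and its coboundary comes from
$H^1(W,\CC)$.
\end{proof}

\begin{proposition}\label{hodge}
If $\cG\simeq\cF(-m)$ with $m\geq1$, then $X_\cG$ has $h^{0,1}=2m+1$,
$h^{0,2}=2m$ and $h^{0,3}=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cohomology}, $|\cG|\simeq\cO(-m)\oplus\cO(-m-1)$, so
$h^0(\cG)=0$ and $h^1(\cG)=2m-1$. The same lemma gives $h^0(\cH)=2$ and
$h^1(\cH)=0$. The Leray spectral sequence and
Proposition~\ref{directimage} now yield
\begin{align*}
 h^{0,1}=h^0(\cH/\cG)=h^0(\cH)+h^1(\cG)=2m+1.
\end{align*}
By Serre duality and Proposition~\ref{canonical}, $h^{0,3}=0$. Finally, as
for every complex structure on $S^6$ (see \cite{Angella}), Riemann--Roch
gives $\chi(\cO)=c_1c_2/24=0$. Hence $h^{0,2}=h^{0,1}-1$.
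\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations}\label{s:deformations}
We deform $X_\cG$ by moving the inclusion of $\cG$ within the vector space
$\Hom(\cG,\cH)$.

\begin{proposition}\label{kuranishi}
If $\cG\simeq\cF(-m)$ is admissible and $m\geq1$, then
$\dim\Def(X_\cG)\geq8m+1$.
\end{proposition}

\begin{proof}
The bundle $\sHom(\cF,\cH)$ has rank $8$, with $h^0=3$ and $h^1=0$.
Twisting by $\cO(m)$ gives $\dim\Hom(\cG,\cH)=8m+3$. The inclusion has an
open neighborhood $T$ in this space consisting of maps $A$ which embed
$\cG$ as an admissible subbundle $A\cG$. By
Proposition~\ref{structure}(iii), the manifolds $X_{A\cG}$ form a
holomorphic family over $T$. After shrinking $T$, Kuranishi's theorem
\cite{Kuranishi} says that this family is induced by a holomorphic map
$T\to\Def(X_\cG)$. Let $T_0$ be the fiber of this map over the base point.
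Then $\dim\Def(X_\cG)\geq\dim T-\dim T_0$, so it suffices to prove that
$\dim T_0\leq2$.

For $A\in T_0$ there is a biholomorphism $X_{A\cG}\to X_\cG$. By
Proposition~\ref{reduction}, it covers an automorphism of $\PP^1$. The
critical fibers have distinct multiplicities $3,4,1$, so this automorphism
fixes $0,1,\infty$ and is the identity. Hence, over $B'$, the subbundle
$A\cG$ is the image of $\cG$ under an automorphism of the local system
$R^1f_*\ZZ$. These automorphisms form a countable set, and a subbundle is
determined by its restriction to $B'$. So $A\cG$ takes only countably many
values $\cG'$ on $T_0$. The maps $A$ with a given image $\cG'$ lie in the
linear subspace $\Hom(\cG,\cG')\simeq\Hom(\cF,\cF)$, which has dimension
$2$ by Lemma~\ref{cohomology}. Thus the analytic set $T_0$ is covered by
countably many planes, and $\dim T_0\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
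Take $\varepsilon$ from Proposition~\ref{structure}, and then take
$\cG\simeq\cF(-m)$ from Proposition~\ref{poles}, with $\cG_p=\cF_p$ on
$\Sigma$ if $m\geq7$. Put $X_m=X_\cG$ and $f_m=f$. The integral monodromy
depends only on the smooth map $f$, and the rest of (i) is
Proposition~\ref{structure}. Part (ii) follows from
Propositions~\ref{reduction} and~\ref{canonical}, and (iii) is
Proposition~\ref{hodge}. Since $\Def(X_m)$ is an analytic germ in
$H^1(X_m,\Theta_{X_m})$, Proposition~\ref{kuranishi} gives (iv).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}\label{s:questions}
Theorem~\ref{t:main} narrows two of the questions in
\cite[Section~10]{Combs}.
\begin{enumerate}
\item \emph{Completeness.} Does the family in Proposition~\ref{kuranishi}
contain every small deformation of $X_m$? In particular, is
$\dim\Def(X_m)=8m+1$?
\item \emph{Small values of $m$.} Every $m\geq1$ occurs if the moduli of
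the critical fibers are allowed to change. For which $m\leq6$ can these
fibers be kept fixed?
\end{enumerate}

\end{document}
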